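\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{clm}{Claim}
\newtheorem*{clm*}{Claim}
\theoremstyle{definition}
\newtheorem{case}{Case}
\swapnumbers
\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{fact}[tm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}

\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\es}{\mathbb{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Ub}{\bar{\mathcal{U}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\her}{\mathcal{H}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HOD}{\mathrm{HOD}}
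\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\sats}{\models}

\title{Definability from a real in tame $L[\es]$,\\ by ordinary comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a tame mouse in which $\om_1$ exists. Schlutzenberg proved that
$\{M|\om_1^M\}$ is $\Sigma_2$-definable over $\her_{\om_2}^M$ from a real, and
hence that if $M\sats\ZFC$ then $M\sats$ ``$V=\HOD_x$ for some real $x$''.
We give a shorter proof. It uses the ordinary comparison by least disagreement,
and shows that this terminates inside a countable segment of $M$.
The self-iterability theorem of Schindler and Steel is not assumed.
The definition obtained is $\Pi_1$.
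\end{abstract}

\section{Introduction}

Suppose $M$ is a mouse in which $\om_1$ exists, and put $\mm=M|\om_1^M$.
The universe of $\mm$ is $\HC^M$, but its extender sequence is additional
structure. Two problems arise:
\begin{enumerate}[label=--]
\item Which branches of iteration trees can $\mm$ and its segments compute?
\item Can $M$ use a real to tell $\mm$ apart from the other premice with the
same universe?
\end{enumerate}
For tame mice, Schindler and Steel \cite[Theorem 0.2]{sile} showed that $M$ has
an $\om_1$-strategy for $\mm$ above some countable ordinal. Schlutzenberg
\cite[Theorem 1.1]{odle} built on this to solve the second problem.
It is his theorem that we reprove.

\begin{tm}[Schlutzenberg]\label{tm:main}
Suppose that $M$ is a tame, $(0,\om_1+1)$-iterable premouse and
$M\sats$ ``$\om_1$ exists''. Let $\her$ be $\her_{\om_2}^M$, or the universe of
$M$ if $\om_2^M$ does not exist. Then there is a real $x\in M$ such that
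$\{M|\om_1^M\}$ is $\Pi_1^\her(\{x\})$, and in particular $\Sigma_2^\her(\{x\})$.
\end{tm}

By \cite[Theorem 1.1]{defE}, the extender sequence of a $(0,\om_1+1)$-iterable
premouse $M$ satisfying Power Set is definable over its universe from
$M|\om_1^M$. So, as in \cite{odle}:

\begin{cor}
If $M$ is a tame, $(0,\om_1+1)$-iterable premouse whose universe models $\ZFC$,
then that universe models ``$V=\HOD_x$ for some real $x$''.
\end{cor}

The obstacle is that an $\om_1$-strategy does not supply the branches of length
$\om_1$ used to show that comparisons end. Such branches can really be missing
from $M$ \cite[Example 3.6]{odle}. The proof in \cite{odle}, the only earlier one
known to us, starts from the Schindler--Steel theorem. It interleaves a
comparison with a genericity iteration and with blocks of linear iterations.
It then matches the stages of the resulting trees with segments of $M$, using a
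fine structural lemma which defines branches locally from Q-structures.

We keep comparison and genericity apart. Certain segments $R$ of $\mm$ are given
an ordinal rank, which measures how often their iterations can drop.
Lemma \ref{lem:main} says that a later segment of no smaller rank computes the
Q-structures for correct trees on $R$ of size at most its own $\om_1$, except
possibly when the Q-structure is the whole branch model. Now compare $R$ with a
rival in the ordinary way. From some point on, the two sides have the same
Q-structures, and a common Q-structure is never the whole branch model. So a
countable segment of $\mm$ can run the comparison for $\om_1+1$ steps in its own
sense, which is absurd. The same lemma provides the $\om_1$-strategies in $M$,
so the Schindler--Steel theorem is not needed. Nor is local definability of
branches, since we only look for branches in models of $\ZFC^-$.

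The tools in Lemma \ref{lem:main} are not new. Making a segment of $M$ generic
over an iterate of a Q-structure, recognizing the iterate by P-construction, and
pulling back, is the method of \cite{sile}. The rank packages the kind of
infinite descent argument used in \cite{sile} and \cite{odle}. The initial linear
iteration, the reasoning in Claim \ref{clm:limits}, and the Claim in
\S\ref{sec:def} adapt steps in the proof of \cite[Theorem 4.2]{odle}. Our
contribution is to apply these tools at the $\om_2$ of a countable segment, and
to observe that ordinary comparison then suffices.

We quote Facts \ref{fact:comp}, \ref{fact:zip}, \ref{fact:ea} and \ref{fact:P},
which are standard and also underlie \cite{odle}. We also quote
Fact \ref{fact:stacks}. Its only role is to pass, in $V$, from the normal
iterability in the hypothesis to the iterability for stacks which is classically
assumed of mice.

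\subsection{Conventions and Notation}

We work in $\ZFC$, with Mitchell--Steel premice as in \cite{outline}.
The segment of $P$ of height $\xi$ is $P|\xi$, and $P||\xi$ is its passive
version. Two premice are \emph{lined up} iff one is an initial segment of the
other. A tree is \emph{above} $\eta$ iff all its critical points exceed $\eta$.
We call $\delta$ a \emph{strong cutpoint} of $P$ iff no extender $E$ on the
sequence of $P$, including the active one, has $\crit(E)\leq\delta\leq\lh(E)$.
The theory $\ZFC^-$ includes Collection, and its schemata apply to all predicates
of the structure at hand. Definitions may use parameters.

Woodinness is always to be witnessed by the extender sequence. A premouse $P$ is
\emph{tame} iff for no $E$ on its sequence does $P|\lh(E)$ have a Woodin cardinal
above $\crit(E)$. All premice below are tame, and iteration preserves this.
In a tame premouse, each Woodin cardinal is a strong cutpoint and is not a limit
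of Woodin cardinals.

Fix $M$ as in Theorem \ref{tm:main}, and let $\mm=M|\om_1^M$. Since $M$ is
rudimentarily closed and $\om_1^M$ is regular in $M$, we have $(\mm,X)\sats\ZFC^-$
for each $X\subseteq\mm$ in $M$. The proper segments of $\mm$ are countable.
Cofinally many of them project to $\om$, and the next fact applies to those.

\begin{fact}[\cite{stacks}; see {\cite[Fact 3.3]{scales}}]\label{fact:stacks}
A sound, $(\om,\om_1+1)$-iterable premouse which projects to $\om$ is
$(\om,\om_1,\om_1+1)^*$-iterable.
\end{fact}

So every proper segment of $\mm$ is iterable, at every degree, for stacks of
normal trees. We only use stacks of length at most $\om$;
see Definition \ref{dfn:rank}.

\section{Q-structures and P-constructions}

\begin{dfn}
Let $\delta$ be a strong cutpoint of $P$. Then $P$ is a \emph{$\delta$-premouse}
of \emph{degree} $n$ iff $P$ is $n$-sound, $\rho_{n+1}^P\leq\delta<\rho_n^P$,
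and $P$ is $\delta$-sound. The last condition means that
$p_{n+1}^P\setminus\delta$ is solid and $P$ is the $\mathrm{r}\Sigma_{n+1}$-hull
of $\delta$ and its standard parameters. Unless we say otherwise, trees on $P$ are
$n$-maximal and above $\delta$. A \emph{$\delta$-mouse} is a countable
$\delta$-premouse which is $(\om_1+1)$-iterable for these trees.
\end{dfn}

\begin{fact}[Comparison; {\cite[\S3.2]{outline}}, above a cutpoint]\label{fact:comp}
\leavevmode
\begin{enumerate}
\item If two $\delta$-premice agree below $\delta$ and are not lined up, then
their comparison, along any wellfounded branches, is above $\delta$ and never
reaches models which are lined up.
\item \textup{(}$\ZFC^-$\textup{)} No comparison of countable premice has length
$\om_1+1$.
\end{enumerate}
Hence two $\delta$-mice which agree below $\delta$ are lined up.
\end{fact}

\begin{dfn}
Let $N=Q|\delta$ be passive. We say $Q$ \emph{kills} $\delta$ iff some subset of
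$\delta$ definable over $Q$ either is bounded and not in $N$, or witnesses that
$\delta$ is not Woodin. We call $Q$ a \emph{Q-structure for $N$} iff it kills
$\delta$, and either $Q=N$ (the \emph{trivial} case) or $Q$ is a
$\delta$-premouse in which $\delta$ is Woodin. A Q-structure is \emph{true} iff
it is trivial or a $\delta$-mouse.
\end{dfn}

If $\delta$ is Woodin in $Q$, then no proper segment of $Q$ kills $\delta$.
So distinct Q-structures for $N$ are not lined up, and $N$ has at most one true
Q-structure.

Let $\Tt$ be a tree of limit length on a $\zeta$-premouse, and $b$ a cofinal
wellfounded branch. Then $M^\Tt_b$ is $\delta(\Tt)$-sound and projects below
$\delta(\Tt)$. So its least segment killing $\delta(\Tt)$ is a Q-structure for
the common part $M(\Tt)$. We denote it $Q(\Tt,b)$.

\begin{fact}[Branch uniqueness; {\cite[Theorems 6.10, 6.12]{outline}}]\label{fact:zip}
Let $\Tt$ be a normal tree of limit length and $Q$ a Q-structure for $M(\Tt)$.
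At most one cofinal branch $b$ has $Q\pins M^\Tt_b$, even if we allow $M^\Tt_b$
to be illfounded. If $\Tt$ is on a $\zeta$-premouse and above $\zeta$, the same
holds with $Q\ins M^\Tt_b$.
\end{fact}

Let $\delta$ be Woodin in $P$, let $N=P|\delta$ and let $\eta<\delta$. The
\emph{extender algebra above $\eta$} has $\delta$ generators. Its axioms are
induced by those $E\in\es^N$ for which $\crit(E)>\eta$ and $\nu(E)$ is
inaccessible in $N$. Such an $E$ is \emph{bad} for a set of ordinals $A$ iff it
induces an axiom false of $A$. An \emph{$A$-genericity iteration} uses the least
bad extender at each step.

\begin{fact}[Woodin; see {\cite[\S7.2]{outline}}]\label{fact:ea}
\leavevmode
\begin{enumerate}
\item The algebra is $\delta$-cc in $P$. If $N$ has no bad extender, then
$A\cap\delta$ is generic over $P$.
\item A genericity iteration is normal and does not drop. At limit stages, its
common part has no bad extender.
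\item \textup{(}$\ZFC^-$\textup{)} If $\kappa>|N|$ is a successor cardinal and
$A\subseteq\kappa$, then no $A$-genericity iteration of $N$ has length $\kappa+1$.
\end{enumerate}
\end{fact}

We code the extender sequence of a premouse $R$ by a set of ordinals $A^R$ in the
usual local way, so that $A^R\cap\gamma$ codes $R||\gamma$, and is definable over
it, whenever $\gamma$ is primitive recursively closed. To say that $R||\gamma$ is
\emph{generic} over $P$ means that $A^R\cap\gamma$ is generic for the extender
algebra of $P$ at $\gamma$, above some $\eta$.

\begin{dfn}
Let $\gamma<\OR^R$ be a strong cutpoint of a sound premouse $R$. Let
$N\subseteq R|\gamma$ be a premouse of height $\gamma$, definable over $R|\gamma$,
such that $\gamma$ is Woodin in $\J(N)$ and $R|\gamma$ is generic over $\J(N)$.
The \emph{P-construction} of $R$ over $N$ builds structures $P_\xi$ of height
$\xi>\gamma$ which extend $N$, and whose extenders above $\gamma$ are the
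restrictions of those of $R|\xi$. It stops when $P_\xi$ kills $\gamma$ or
$\xi=\OR^R$. We call each $P_\xi$ so obtained a \emph{ground of $R|\xi$ at
$\gamma$}.
\end{dfn}

\begin{fact}[{\cite[\S1, especially Lemma 1.5]{sile}}; see also {\cite[\S2.2]{gaps}}]\label{fact:P}
Let $P$ be a ground of $R$ at $\gamma$.
\begin{enumerate}
\item $P$ is a premouse in which $\gamma$ is Woodin, and above $\gamma$, $R$ is
level by level the generic extension $P[R|\gamma]$. So $\gamma$ is regular in $R$.
\item $P$ projects to or below $\gamma$ iff $R$ does, and then they are
$\gamma$-premice of the same degree.
\item Trees above $\gamma$ on $P$ and on $R$ correspond, with the same tree
order, indices, drops and degrees. Each model on the $R$-side is level by level
the generic extension of its counterpart. The same holds for stacks.
\end{enumerate}
\end{fact}

We need two routine consequences of these facts.

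\begin{lem}\label{lem:ground}
Suppose $\mm||\gamma\sats\ZFC^-+$``$\om_1$ is the largest cardinal''. Let $P$ be
a $\gamma$-mouse in which $\gamma$ is Woodin, such that $P|\gamma$ is definable
over $\mm||\gamma$ and $\mm||\gamma$ is generic over $P$. Then $P$ is a ground at
$\gamma$ of a proper segment of $\mm$.
\end{lem}
\begin{proof}
Let $C\pins\mm$ be least with $\rho_\om^C<\gamma\leq\OR^C$. Then
$\gamma=\om_2^C<\OR^C$, so $\gamma$ is a strong cutpoint of $C$. Let $P'$ be the
last model of the P-construction of $C$ over $P|\gamma$. If $P'$ did not kill
$\gamma$, it would be a ground of $C$, and $\gamma$ would be Woodin in $\J(P')$.
Then $\gamma$ would be regular in $\J(P')[\mm|\gamma]$, and so in $\J(C)$,
contrary to the choice of $C$. So $P'$ kills $\gamma$. Hence $P'$ is not a proper
segment of $P$, and by Fact \ref{fact:P} it is a $\gamma$-mouse.
By comparison, $P\ins P'$.
\end{proof}

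\begin{dfn}\label{dfn:cert}
Let $K\sats\ZFC^-$ be a passive premouse and $Q$ a Q-structure for $Q|\delta$.
We say $K$ \emph{certifies} $Q$ iff either $Q$ is trivial, or, with $n$ the degree
of $Q$, there is an $n$-embedding $\pi:Q\to P$, where $P$ is a
$\pi(\delta)$-premouse of degree $n$ and a ground at $\pi(\delta)$ of a proper
segment of $K$. We do not require $\pi\in K$.
\end{dfn}

\begin{lem}\label{lem:cert}
Let $K=\mm||\xi\sats\ZFC^-$, where $\xi\leq\om_1^M$.
\begin{enumerate}
\item Every Q-structure certified by $K$ is true.
\item If $N\in K$ and $K$ certifies a Q-structure $Q$ for $N$, then $Q\in K$.
The partial map $N\mapsto Q$ is definable over $K$. If $K=\mm$, the embedding
$\pi$ can be taken in $K$.
\item If $\Tt,Q\in K$ and $b$ is a branch determined by $Q$ as in
Fact \ref{fact:zip}, then $b\in K$.
\end{enumerate}
\end{lem}
\begin{proof}
Part 1: By Fact \ref{fact:P}, $P$ is iterable above $\pi(\delta)$. By copying,
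$Q$ is iterable above $\delta$.

Part 2: Grounds of proper segments of $K$ belong to $K$, and form a definable
class there. Fix such a $P$. The existence of a Q-structure for $N$ with an
embedding into $P$ as in \ref{dfn:cert} is a $\Sigma^1_1$ statement about codes
for $N$ and $P$, since the embedding guarantees wellfoundedness. So it is absolute
to $K[h]$, whenever $h\in V$ is generic over $K$ for collapsing $N$ and $P$ to
be countable. (If $K=\mm$, no forcing is needed; otherwise $K$ is countable.)
By part 1, every witness gives the same $Q$. So $Q$ lies in all these extensions,
hence in $K$, and the forcing relation defines it.

Part 3: The existence of such a branch is also $\Sigma^1_1$, and the branch is
unique, so the same argument applies.
\end{proof}

\section{Local self-iterability}

\begin{dfn}
A \emph{site} is an ordinal $\eps<\om_1^M$ such that
$\mm||\eps\sats\ZFC^-+$``$\om_2$ exists''. Let $\zeta_\eps=\om_2^{\mm||\eps}$,
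and let $R_\eps$ be the least $R\pins\mm$ with $\eps\leq\OR^R$ and
$\rho_\om^R\leq\zeta_\eps$.
\end{dfn}

By minimality, $\zeta_\eps$ is still $\om_2$ in $R_\eps$. So it is a strong
cutpoint, and $R_\eps$ is a $\zeta_\eps$-mouse.

\begin{dfn}\label{dfn:rank}
For a site $\eps$, let $G_\eps$ be the usual game for stacks of length $\om$ on
$R_\eps$, above $\zeta_\eps$. In each round, player I first picks a segment of the
current model of height ${>\zeta_\eps}$, and a degree. Unless the segment is proper,
the degree must be at most the current one. The players then build a normal tree
above $\zeta_\eps$, possibly trivial, with II choosing branches. The game ends if
a tree reaches length $\om_1+1$. Player II must keep all models wellfounded and,
if all $\om$ rounds are played, must ensure that the stack drops only finitely
often, counting the drops which begin rounds. By Fact \ref{fact:stacks}, II has a
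winning strategy.

Let $\Sigma$ be one. A \emph{position} is a finite sequence of completed countable
rounds played by $\Sigma$. Put $q\prec p$ iff $q$ extends $p$ and player I picks
a proper segment in at least one of the added rounds. Since $\Sigma$ is winning,
$\prec$ is wellfounded. Let $\rk(\eps)$ be the least value, over all winning
$\Sigma$, of the $\prec$-rank of the empty position. Fix $\Sigma_\eps$ attaining it.
\end{dfn}

Call a countable tree on $R_\eps$ \emph{correct} iff it follows $\Sigma_\eps$ as a
first round. The Q-structures chosen by $\Sigma_\eps$ in the first round can be
iterated in the second. So the correct branch is the unique one whose Q-structure
is true.

\begin{lem}\label{lem:rank}
Let $\eps,\eps'$ be sites with $\zeta_\eps\leq\zeta_{\eps'}$. Let $p\prec\emptyset$
be a position by $\Sigma_\eps$ which ends with a ground of $R_{\eps'}$ at
$\zeta_{\eps'}$, at the degree of $R_{\eps'}$. Then $\rk(\eps')<\rk(\eps)$.
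\end{lem}
\begin{proof}
By Fact \ref{fact:P}(3), the tail of $\Sigma_\eps$ after $p$ translates to a
winning strategy in $G_{\eps'}$. Positions by that strategy translate to extensions
of $p$, preserving $\prec$. So $\rk(\eps')$ is at most the rank of $p$.
\end{proof}

\begin{lem}\label{lem:main}
Let $\eps,\eps'$ be sites with $\rk(\eps)\leq\rk(\eps')$. Let $K=\mm||\eps'$ and
$\zeta=\om_2^K$. Let $\Tt\in K|\zeta$ be a correct tree on $R_\eps$ of limit
length, $b$ its correct branch, and $Q=Q(\Tt,b)$. Then $\mm$ certifies $Q$.
If $Q\neq M^\Tt_b$, then $K$ certifies $Q$.
\end{lem}
\begin{proof}
We may assume $Q$ is non-trivial. Let $n$ be its degree, $\delta=\delta(\Tt)$,
$N=M(\Tt)$ and $\theta=\om_1^K$. Fix $\chi\in(\theta,\zeta)$ with $N\in K|\chi$
and $\rho_\om^{K|\chi}=\theta$.

We play $G_\eps$ against $\Sigma_\eps$, with first round $\Tt$ followed by $b$.
By tameness, the Woodin cardinals of $N$ are bounded in $\delta$. Choose a total
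normal measure on the sequence of $N$ with critical point above them and above
$\zeta_\eps$. In the second round, pick $(Q,n)$ and iterate this measure linearly
$\chi$ times. Let $Q_0$ be the result, $N_0$ the image of $N$, and $\eta\geq\chi$
the image of the critical point.

In the third round, play the $(A^K\cap\zeta)$-genericity iteration $\Uu$ of $Q_0$,
for the extender algebra of $N_0$ above $\eta$. Stop at the first stage $\tau$ at
which either no extender is bad or $\tau=\zeta$. Let $Q_\alpha=M^\Uu_\alpha$, and
let $N_\alpha\pins Q_\alpha$ be the image of $N$. Since $\delta$ is inaccessible in
$Q$ and $\delta<\rho_n^Q$, the ultrapowers in both rounds have degree $n$, and
agree on the images of $N$ with the internal ultrapowers. Thus $N_0$ is a linear
iterate of $N$, and the $N_\alpha$ are the models of a genericity iteration $\Ub$
of $N_0$.

For limit $\lambda\leq\tau$, let $\gamma_\lambda=\delta(\Uu\rest\lambda)$. Then
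$\lambda\leq\gamma_\lambda$ and $\eta<\gamma_\lambda$. Define $P_\lambda$ as follows.
\begin{enumerate}[label=--]
\item If $\gamma_\lambda<\OR^{N_\lambda}$, call $\lambda$ \emph{short}. As
$N_\lambda$ has no Woodin cardinal above $\eta$, some $P_\lambda\pins N_\lambda$
is a Q-structure for $N_\lambda|\gamma_\lambda$.
\item If $\gamma_\lambda=\OR^{N_\lambda}$, call $\lambda$ \emph{maximal}, and let
$P_\lambda=Q_\lambda$. No extender is bad, so $\lambda=\tau$. The iteration map
$Q\to P_\lambda$ is an $n$-embedding sending $\delta$ to $\gamma_\lambda$, with
generators below $\gamma_\lambda$. So $P_\lambda$ is a $\gamma_\lambda$-premouse
of degree $n$.
\end{enumerate}
We could iterate $P_\lambda$ in a fourth round. So it is either a trivial
Q-structure or a $\gamma_\lambda$-mouse in which $\gamma_\lambda$ is Woodin. Also,
\begin{equation}\label{eqn:height}
\OR^{P_\lambda}<\lh(E^\Uu_\lambda)\quad\text{for limit }\lambda<\tau.
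\end{equation}
Otherwise, $\gamma_\lambda$ being a strong cutpoint of $P_\lambda$, we would have
$\gamma_\lambda<\nu(E^\Uu_\lambda)<\OR^{P_\lambda}$. But in $N_\lambda$,
$\nu(E^\Uu_\lambda)$ is a cardinal and $P_\lambda$ has size $\gamma_\lambda$.

\begin{clm}\label{clm:compute}
Let $\chi<\gamma\leq\zeta$ with $K||\gamma\sats\ZFC^-$, and let
$\lambda\leq\min(\gamma,\tau+1)$. Suppose that every limit $\beta<\lambda$ is
short, and that $K||\gamma$ certifies $P_\beta$. Then $\Ub\rest\lambda$ is a
definable class of $K||\gamma$, and is an element if $\lambda<\gamma$.
Moreover, $N_0$ has size $\theta$ in $K||\gamma$.
\end{clm}
\begin{proof}
In $K||\gamma$, both $N$ and $\chi$ have size at most $\theta$. So this model
contains $N_0$, and gives it size $\theta$. It builds $\Ub\rest\lambda$ by
recursion, using $A^K\cap\gamma$ to choose extenders, and Lemma \ref{lem:cert} to
find $P_\beta$ and the branch at each limit $\beta$.
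\end{proof}

\begin{clm}\label{clm:limits}
Let $\lambda\leq\tau$ be a limit. Then $\gamma_\lambda\leq\zeta$. If $P_\lambda$
is non-trivial, then $\gamma_\lambda=\lambda$ and $P_\lambda$ is a ground at
$\lambda$ of a proper segment of $\mm$. This segment has height ${<\zeta}$ if
$\lambda<\zeta$.
\end{clm}
\begin{proof}
By induction, $K|\zeta$ certifies $P_\beta$ for each limit $\beta<\lambda$, using
the identity map if $P_\beta$ is non-trivial. Claim \ref{clm:compute}, applied at
$\zeta$, gives $\gamma_\lambda\leq\zeta$.

Suppose $P_\lambda$ is non-trivial, and write $\gamma=\gamma_\lambda$. By
Fact \ref{fact:ea}, $K||\gamma$ is generic over $P_\lambda$, and $\gamma$ is
regular in the extension. So $\gamma$ is regular in $\J(K||\gamma)$, and hence
$K||\gamma\sats\ZFC^-$. By (\ref{eqn:height}), the earlier $P_\beta$ have height
${<\gamma}$, so $K||\gamma$ certifies them. Thus Claim \ref{clm:compute} applies at
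$\gamma$, and $P_\lambda|\gamma$ is definable over $K||\gamma$. The extender
lengths of $\Ub\rest\lambda$ are cofinal in $\gamma$, so this tree is not an
element of $K||\gamma$. Therefore $\lambda=\gamma$.

If $\kappa=\theta^+$ existed in $K||\gamma$, then $\Ub\rest(\kappa+1)$ would belong
to $K||\gamma$, contradicting Fact \ref{fact:ea}(3). So $\theta$ is the largest
cardinal there, and by Lemma \ref{lem:ground}, $P_\lambda$ is a ground at $\lambda$
of some $C\pins\mm$. Finally, $\lambda$ is a cardinal of $C$ above $\theta$.
So if $\lambda<\zeta=\theta^{+K}$, then $\OR^C<\zeta$.
\end{proof}

\begin{clm}\label{clm:last}
Either $\tau=\zeta$ or $\tau$ is a maximal limit.
\end{clm}
\begin{proof}
Suppose not. By Claims \ref{clm:compute} and \ref{clm:limits}, $\Ub\in K|\zeta$,
so $\gamma=\OR^{N_\tau}<\zeta$. Since $N_\tau$ has no bad extender, $K||\gamma$ is
generic over $Q_\tau$, and so satisfies $\ZFC^-$. We have $\tau+1<\gamma$, and
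$\OR^{P_\beta}<\gamma$ for every limit $\beta\leq\tau$. So Claim \ref{clm:compute}
gives $\Ub\in K||\gamma$. This is impossible, as $N_\tau$ has height $\gamma$.
\end{proof}

So $P=P_\tau$ is defined. There are two cases.

\begin{case} $\OR^P<\eps'$.

Suppose $\tau$ is short. Then $\tau=\zeta$. By Claims \ref{clm:compute} and
\ref{clm:limits}, $\Ub\rest\zeta\in K$ and $K$ certifies $P$. By
Lemma \ref{lem:cert}, $\Ub\rest(\zeta+1)\in K$, contradicting
Fact \ref{fact:ea}(3). So $\tau$ is maximal. By Claim \ref{clm:limits}, the
iteration map $Q\to P$ witnesses that $K$, and hence $\mm$, certifies $Q$.
\end{case}

\begin{case} $\OR^P\geq\eps'$.

By Claim \ref{clm:limits}, $\tau=\zeta$ and $P$ is a ground at $\zeta$ of
$\mm|\OR^P$. This segment projects to or below $\zeta$, since $P$ does, so it
extends $R_{\eps'}$. Hence some $P'\ins P$ is a ground of $R_{\eps'}$ at $\zeta$.
In a fourth round, pick $P'$ with the degree of $R_{\eps'}$, and play the trivial
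tree. (This is legal, for if $P'=Q_\tau$ then that degree is $n$.)
As $\rk(\eps)\leq\rk(\eps')$, Lemma \ref{lem:rank} shows that we never picked a
proper segment. That is,
\[ Q=M^\Tt_b\quad\text{and}\quad P'=P=Q_\tau. \]
So $\tau$ is maximal, and the iteration map witnesses that $\mm$ certifies $Q$.
\end{case}

In both cases the lemma holds.
\end{proof}

\begin{cor}\label{cor:tail}
There is a limit ordinal $\alpha_0<\om_1^M$ such that for every site
$\eps>\alpha_0$:
\begin{enumerate}
\item Each $a\in\mm$ is hereditarily countable in $\mm||\eps'$ for some site
$\eps'$ with $\rk(\eps)\leq\rk(\eps')$.
\item For each correct tree $\Tt\in\mm$ on $R_\eps$ of limit length, the correct
branch belongs to $\mm$, and is the unique cofinal wellfounded branch whose
Q-structure $\mm$ certifies.
\end{enumerate}
\end{cor}
\begin{proof}
Call a site \emph{exceptional} iff the sites of equal or greater rank are bounded
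in $\om_1^M$. If the exceptional sites were unbounded, we could choose an infinite
sequence of them with decreasing ranks. Let $\alpha_0$ bound them. Part 1 follows,
since $a$ lies in a proper segment of $\mm$ which projects to $\om$. Part 2 follows
from part 1 and Lemmas \ref{lem:main} and \ref{lem:cert}.
\end{proof}

\section{Definability from a real}\label{sec:def}

Fix $\alpha_0$ as in Corollary \ref{cor:tail}.

\begin{tm}\label{tm:compare}
Let $\eps>\alpha_0$ be a site, $R=R_\eps$ and $\zeta=\zeta_\eps$. Let $S\in\mm$ be
a tame $\zeta$-premouse with $S|\zeta=R|\zeta$. Suppose $\Gamma\in M$ is an
iteration strategy for $S$ above $\zeta$, for the trees in $\mm$. Then $R$ and $S$
are lined up.
\end{tm}
\begin{proof}
Suppose not. Working in $\Af=(\mm,\Gamma)\sats\ZFC^-$, compare $R$ with $S$ by
least disagreement. Use the correct branches for $R$, as given by
Corollary \ref{cor:tail}(2), and use $\Gamma$ for $S$. By Fact \ref{fact:comp}(1),
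the models are never lined up, so we get padded trees $(\Tt,\Uu)$ of length
$\om_1^M$.

For limit $\lambda$, let $\delta_\lambda$ be the supremum of the lengths of the
extenders used before stage $\lambda$. Both $M^\Tt_\lambda$ and $M^\Uu_\lambda$ are
$\delta_\lambda$-sound and project below $\delta_\lambda$. So they have segments
$Q^\Tt_\lambda$ and $Q^\Uu_\lambda$ which are Q-structures for their common segment
of height $\delta_\lambda$. Call $\lambda$ a \emph{split} iff
$Q^\Tt_\lambda\neq Q^\Uu_\lambda$.

\begin{clm*}
The splits are bounded in $\om_1^M$.
\end{clm*}
\begin{proof}
At a split $\lambda$, the two Q-structures are $\delta_\lambda$-premice which are
not lined up. By Fact \ref{fact:comp}(1), the rest of $(\Tt,\Uu)$ is a comparison
of these two, and is above $\delta_\lambda$. So every later node lies above
$\lambda$ in both tree orders. If the splits are unbounded, they therefore generate
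cofinal branches $b$ of $\Tt$ and $c$ of $\Uu$, definable over $\Af$.

The usual termination argument now gives a contradiction. Since $M$ might be just
$\J(\mm)$, we check that it works over $\Af$. By Collection, $b$ and $c$ drop only
finitely often. Take $k<\om$ large, and $\kappa<\om_1^M$ with
$R,S\in\Af|\kappa\preccurlyeq_k\Af$. Then $\kappa=\delta_\kappa\in b\cap c$, and
neither branch drops after $\kappa$. On each side, $\kappa$ is the image of an
ordinal from an earlier model on the branch. The images of that ordinal are
unbounded in $\kappa$, and so by elementarity in $\om_1^M$. Thus
$i^\Tt_{\kappa b}$ and $i^\Uu_{\kappa c}$ have critical point $\kappa$. Given
$X\subseteq\kappa$ in $M^\Tt_\kappa\cap M^\Uu_\kappa$, take a preimage of $X$ at
an earlier stage on each side. In $\Af|\kappa$, and hence in $\Af$, their eventual
images contain the same ordinals. That is,
\[ i^\Tt_{\kappa b}(X)\cap\om_1^M=i^\Uu_{\kappa c}(X)\cap\om_1^M. \]
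So the first extenders applied after $\kappa$ along $b$ and $c$ are compatible,
which the initial segment condition rules out in a comparison.
\end{proof}

Let $\lambda_0<\om_1^M$ bound the splits. By Corollary \ref{cor:tail}(1), fix a site
$\eps'$ with $\rk(\eps)\leq\rk(\eps')$ such that $(\Tt,\Uu)\rest(\lambda_0+1)$ is
hereditarily countable in $K=\mm||\eps'$. Let $\theta=\om_1^K$. We show that $K$
can continue the comparison through stage $\theta$.

Successor steps are absolute. Let $\lambda\in(\lambda_0,\theta]$ be a limit, and
suppose $K$ has built $(\Tt,\Uu)\rest\lambda$. This has hereditary size at most
$\theta$ in $K$, so it lies in $K|\om_2^K$. Let $Q=Q^\Tt_\lambda=Q^\Uu_\lambda$.
Then $Q\neq M^\Tt_\lambda$, since otherwise $M^\Tt_\lambda\ins M^\Uu_\lambda$.
If $\Tt\rest\lambda$ ends in padding, $K$ reads $Q$ off its eventual model.
If not, $K$ certifies $Q$ by Lemma \ref{lem:main}, and identifies it by
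Lemma \ref{lem:cert}(2). On each side which does not end in padding, the branch at
$\lambda$ is the unique one whose model extends $Q$, and it is in $K$ by
Lemma \ref{lem:cert}(3).

This describes a single recursion over $K$. So $(\Tt,\Uu)\rest(\theta+1)\in K$,
contradicting Fact \ref{fact:comp}(2) in $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Let $x\in M$ be a real coding $\mm|\alpha_0$. For a passive premouse $\nn\in M$
with universe $\HC^M$, define its sites, $\zeta^\nn_\eps$ and $R^\nn_\eps$ just as
for $\mm$. Call $\nn\in M$ \emph{good} iff:
\begin{enumerate}[label=(\roman*)]
\item $\nn$ has universe $\HC^M$;
\item $\nn$ is a passive tame premouse, and $x$ codes a proper segment of $\nn$;
\item for each site $\eps$ of $\nn$ beyond that segment, $\nn$ satisfies
``choosing the unique cofinal wellfounded branch whose Q-structure I certify is an
iteration strategy for $R^\nn_\eps$ above $\zeta^\nn_\eps$, for all trees of set
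length''.
\end{enumerate}
By Corollary \ref{cor:tail}(2) and Lemma \ref{lem:cert}(2), $\mm$ is good.

Suppose $\nn\neq\mm$ is good, and let $\eps$ be least with $\nn|\eps\neq\mm|\eps$.
Then $\alpha_0<\eps<\om_1^M$, $\nn||\eps=\mm||\eps$, and one of $\nn|\eps$ and
$\mm|\eps$ is active. The passive part of an active premouse satisfies $\ZFC^-$ and
has an inaccessible cardinal. So $\eps$ is a site of both premice, and
$\zeta^\nn_\eps=\zeta_\eps$. The strategy for $R^\nn_\eps$ given by (iii) is
definable over $\nn$, so it is in $M$. By Theorem \ref{tm:compare}, $R_\eps$ and
$R^\nn_\eps$ are lined up. But both have height at least $\eps$, a contradiction.
So $\mm$ is the only good structure.

It remains to compute the complexity. For $X\in\her$, we have $X=\HC^M$ iff $X$ is
non-empty and transitive, $X\sats$ ``every set is contained in a countable
transitive set'', and $X$ contains the range of every function $f:\om\to X$ in
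$\her$. (The last condition gives $\HC^M\subseteq X$, by $\in$-induction.)
So (i) is $\Pi_1$ over $\her$. Given (i), $\nn$ satisfies $\ZFC^-$ automatically,
and (ii) and (iii) say that $\nn\sats\varphi(x)$ for one fixed formula $\varphi$.
This is $\Delta_0$ in $\nn$ and $x$. So $\{\mm\}$ is $\Pi_1^\her(\{x\})$.
\end{proof}

\section*{Questions}

\begin{enumerate}
\item Does Theorem \ref{tm:main} hold without tameness? (Compare the questions in
\cite{odle}.) We used tameness to make $\delta$ a strong cutpoint of its
Q-structure, and to bound the Woodin cardinals below $\delta$.
\item Can Lemma \ref{lem:main} be proved as briefly using only normal trees?
\end{enumerate}

\end{document}
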